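# A short proof of the Bojko–Dimitrov theorem on stable non-commutative curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojko and Dimitrov proved that, for the acyclic triangular quiver, the stability conditions with finitely many stable non-commutative curves form an open dense set. Their proof computes the stable curves on every chart of an atlas of the stability manifold. We give a short proof that uses no description of this manifold. We show that if infinitely many curves are stable, then either all curves are stable or the central charge takes values in a real line. Both alternatives survive passage to a limit, and both confine the central charge to one real hypersurface.

## 1. Introduction

Let $k$ be a field and $Q$ the quiver with arrows $1\to2$, $2\to3$, $1\to3$. Put $\mathcal D=D^b(\operatorname{Rep}_kQ)$ and $K=K_0(\mathcal D)\cong\mathbb Z^3$. Let $\operatorname{Stab}(\mathcal D)$ be the space of all locally finite stability conditions on $\mathcal D$ [Br].

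A *non-commutative curve of genus* $l\ge-1$ is a full triangulated subcategory of $\mathcal D$ that is $k$-linearly equivalent to the derived category of the Kronecker quiver with $l+1$ arrows. A genus zero curve is thus a copy of $D^b(A_2)$. A curve is *$\sigma$-stable* if all its exceptional objects are $\sigma$-semistable. As in [BD], $C_{l,\sigma\sigma}(\mathcal D)$ denotes the set of $\sigma$-stable curves of genus $l$.

**Theorem A** (Bojko–Dimitrov [BD, Theorem 6]). *The set*
$$\{\sigma\in\operatorname{Stab}(\mathcal D):\ |C_{0,\sigma\sigma}(\mathcal D)|<\infty\}$$
*is open and dense in $\operatorname{Stab}(\mathcal D)$.*

**Previous work.** The only earlier proof I know is the one in [BD]. It has three layers.

1. Dimitrov and Katzarkov [DK1] proved that every $\sigma$ admits a full $\sigma$-exceptional collection.
2. This covers $\operatorname{Stab}(\mathcal D)$ by eight infinite families of charts, which are analysed in [DK2].
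3. Bojko and Dimitrov subdivide the charts, determine the semistable exceptional objects on each piece, and deduce Theorem A from the resulting tables.

Ruan and Wang [RW] reproved the first layer using a weighted projective line, and Otani and Wu [OW] extended it to other acyclic quivers. These results leave the other two layers in place.

**What is new.** The theorem is due to Bojko and Dimitrov; the contribution here is the proof. All three layers are replaced by a direct proof of one dichotomy (Proposition 3) and an elementary observation about central charges with values in a line (Lemma 4). The only outside inputs are Bridgeland's foundational results and the basic properties of sheaves on $\mathbb P(1,2)$, both stated in §2. The argument itself is §§3–4.

Section 5 is not needed for Theorem A. It proves the companion theorem of [BD] on derived points by the same method. We do not recover the finer wall-and-chamber description given in [BD].

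Some ingredients are familiar. The sheaf model is the one used in [RW]. Limits of phases of exceptional objects appear in [DK2] and [BD]. Identifying a heart by comparing the phases of line bundles and torsion sheaves is standard for curves [Ok, Ma].

## 2. Preliminaries

### 2.1. Stability conditions

Write $\sigma=(Z,\mathcal P)$. Let $\phi(E)$ be the phase of a semistable object, and let $\phi^\pm(E)$ be the largest and smallest Harder–Narasimhan (HN) phases of a nonzero object. To *rotate* $\sigma$ is to add a constant $t$ to all phases and multiply $Z$ by $e^{i\pi t}$. Rotation does not change the semistable objects. We use the following facts from [Br].

**(S1)** If $E,F$ are semistable and $\operatorname{Hom}(E,F)\ne0$, then $\phi(E)\le\phi(F)$. For an interval $J$, the category $\mathcal P(J)$ of objects with all HN phases in $J$ is closed under extensions and direct summands. Each $\mathcal P(t,t+1]$ is the heart of a bounded t-structure, and the HN filtrations of its objects are filtrations by subobjects.

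**(S2)** The topology of $\operatorname{Stab}(\mathcal D)$ is induced by a generalised metric $d$ with $|\phi^\pm_\sigma(E)-\phi^\pm_\tau(E)|\le d(\sigma,\tau)$ for all $E\neq0$ [Br, Proposition 8.1]. In particular, semistability of a fixed object is a closed condition. The map $\sigma\mapsto Z$ is continuous.

**(S3)** Fix a norm on $K\otimes\mathbb R$. Suppose $\sigma$ has the *support property*: there is a constant $C$ with $\|[E]\|\le C|Z(E)|$ for all semistable $E$. Then the central charges of the stability conditions in any neighbourhood of $\sigma$ fill a neighbourhood of $Z$ in $\operatorname{Hom}(K,\mathbb C)$ [Br, Theorem 7.1].

### 2.2. Sheaves on $\mathbb P(1,2)$

Let $R=k[x,y]$ with $\deg x=1$ and $\deg y=2$. Let $\mathcal C=\operatorname{coh}\mathbb P(1,2)$ be the category of finitely generated graded $R$-modules modulo finite-dimensional ones. Write $L_n=\mathcal O(n)$ for the line bundle given by $R(n)$. A sheaf is *torsion* if it has rank zero. Nonzero subsheaves of $L_n$ have rank one, so proper quotients of $L_n$ are torsion.

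The following facts are classical [GL]; see [RW, §2.1] for the setting of an arbitrary field.

**(G1)** The category $\mathcal C$ is hereditary, $\operatorname{Hom}(L_m,L_n)=R_{n-m}$, and $\operatorname{Ext}^1(F,G)\cong\operatorname{Hom}(G,F(-3))^*$.

**(G2)** The sheaf $L_0\oplus L_1\oplus L_2$ is tilting. Its endomorphism algebra is $kQ$, with arrows $x,x,y$. We use it to identify $\mathcal D$ with $D^b(\mathcal C)$.

**(G3)** Every object of $\mathcal D$ is a finite direct sum of shifts of line bundles $L_n$ and torsion sheaves.

For (G3), recall that a torsion-free graded module has finite codimension in its double dual, which is free because $R$ has global dimension two. The remaining splittings follow from (G1).

Define $S_n$ by the exact sequence
$$0\to L_{n-1}\xrightarrow{\ x\ }L_n\to S_n\to0 .$$
The sheaf $S_n$ is simple, and multiplication by $y$ gives $S_n\cong S_{n+2}$. The classes $[L_0],[S_0],[S_1]$ form a basis of $K$. With $\delta=[S_0]+[S_1]$ we have
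$$[L_{n+2}]=[L_n]+\delta. \tag{1}$$

By (G1), the Euler form satisfies $\chi(L_m,L_n)=\lfloor (n-m)/2\rfloor+1$. So $\chi(L_m,S_n)$ is $1$ if $n-m$ is even and $0$ otherwise. A torsion sheaf $T$ has class $t_0[S_0]+t_1[S_1]$ and satisfies $\operatorname{Hom}(T,L_n)=0=\operatorname{Ext}^1(L_n,T)$. Hence, reading the indices of $t$ modulo $2$,
$$\dim\operatorname{Hom}(L_n,T)=t_n,\qquad \dim\operatorname{Ext}^1(T,L_n)=t_{n+1}. \tag{2}$$
In particular $t_0,t_1\ge0$. If $T\ne0$, they are not both zero, by (G2).

The next lemma is known [DK1, DK3]. We include its proof for completeness.

**Lemma 1.** *Up to shift, the exceptional objects of $\mathcal D$ are $S_0$, $S_1$ and the $L_n$. The genus zero curves are the categories $\langle L_{n-1},L_n\rangle$ for $n\in\mathbb Z$. Up to shift, the exceptional objects of $\langle L_{n-1},L_n\rangle$ are $L_{n-1},L_n,S_n$.*

*Proof.* By (G1), $(L_{n-1},L_n)$ is a strong exceptional pair with one-dimensional Hom. It therefore generates a copy of $D^b(A_2)$ with the three stated exceptional objects.

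For torsion sheaves, (2) gives $\chi(S_n,T)=t_n-t_{n-1}$, and hence $\chi(T,T')=(t_0-t_1)(t_0'-t_1')$. If $T$ is exceptional, then $t_0-t_1=\pm1$, so $\chi(T,S_i)=\chi(S_i,T)=1$ for some $i$. There are then nonzero maps $T\to S_i\to T$. As $S_i$ is simple, their composite is nonzero and thus invertible. So $T\cong S_i$, and (G3) gives the first claim.

Any two of the three exceptional objects of $D^b(A_2)$ generate it. The morphisms between them, in all degrees and both directions, have total dimension one. Since $\chi(S_0,S_1)=\chi(S_1,S_0)=-1$, a genus zero curve cannot contain both $S_0$ and $S_1$. It is therefore generated by two line bundles $L_m,L_n$ with $m<n$ and $\dim R_{n-m}\le1$. This forces $n=m+1$. ∎

## 3. The dichotomy

Given $\sigma$, put
$$N=\{n\in\mathbb Z: L_n\text{ is semistable}\},\qquad \phi_n=\phi(L_n)\quad(n\in N).$$
By (G1) and (S1), for $m,n\in N$ we have
$$\phi_m\le\phi_n\ \text{ if } n\ge m,\qquad\qquad \phi_n\le\phi_m+1\ \text{ if } n\ge m+3. \tag{3}$$

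**Lemma 2.**

(a) *If $m,n\in N$ and $n-m\ge3$ is odd, then $S_n\in\mathcal P[\phi_n,\phi_m+1]$.*

(b) *Suppose $N$ is infinite, and choose a direction, $+\infty$ or $-\infty$, in which it is unbounded. Put $\theta=1$ in the first case and $\theta=0$ in the second. After a rotation, all $\phi_n$ lie in $[0,1]$, they tend to $\theta$ in the chosen direction, and $Z(\delta)$ is real.*

*Proof.* (a) Write $n-m=2r+1$, and let $F$ be the cokernel of $xy^r:L_m\to L_n$. The triangle $L_n\to F\to L_m[1]$ shows that $F\in\mathcal P[\phi_n,\phi_m+1]$. The natural map
$$R/(xy^r)\longrightarrow R/(x)\oplus R/(y^r)$$
is injective with finite-dimensional cokernel. So $S_n$ is a direct summand of $F$, and (S1) applies.

(b) By (3), the $\phi_n$ are monotone and have a finite limit in the chosen direction. Rotate so that this limit is $\theta$. Passing to the limit in (3), with one index fixed, gives $0\le\phi_n\le1$ for every $n\in N$. By (1), $Z(L_n)/n\to Z(\delta)/2$. Since $Z(L_n)/n\in\mathbb R\,e^{i\pi\phi_n}$ and $\phi_n\to\theta\in\mathbb Z$, this limit is real. ∎

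Call $\sigma$ **collinear** if $Z(K)$ lies in a real line through the origin. Equivalently, any two phases of semistable objects differ by an integer.

**Proposition 3.** *Suppose $C_{0,\sigma\sigma}(\mathcal D)$ is infinite. Then at least one of the following holds.*

(i) *$\sigma$ is collinear.*

(ii) *All exceptional objects are semistable, and $\phi(S_0)=\phi(S_1)$.*

*In both cases $Z(S_0)$ and $Z(S_1)$ are linearly dependent over $\mathbb R$.*

*Proof.* By Lemma 1, $N$ contains infinitely many pairs of consecutive integers. Choose a direction in which these pairs are unbounded, and rotate as in Lemma 2(b).

In Lemma 2(a), let $m$ and $n$ both tend to infinity in this direction. We can do so with $n$ of either parity, and we obtain
$$S_0,\ S_1\in\mathcal P[\theta,\theta+1].$$
So $\operatorname{Im}Z(S_0)$ and $\operatorname{Im}Z(S_1)$ are both $\ge0$ or both $\le0$. Their sum is $\operatorname{Im}Z(\delta)=0$, so both vanish. Therefore
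$$\operatorname{Im}Z=c\cdot\operatorname{rank}\qquad\text{for some }c\in\mathbb R .$$
If $c=0$, then (i) holds.

Suppose $c\ne0$. Then $0<\phi_n<1$ for all $n\in N$. Let $T$ be a semistable torsion sheaf. Since $N$ contains integers of both parities, (2) gives nonzero maps $L_m\to T$ and $T\to L_n[1]$ for some $m,n\in N$. Hence $0<\phi(T)<2$. As $Z(T)$ is real, $\phi(T)=1$.

Thus all semistable line bundles and all semistable torsion sheaves have phase in $(0,1]$. By (G3) and (S1), every semistable object with phase in $(0,1]$ is then a sheaf. So $\mathcal P(0,1]\subseteq\mathcal C$. Nested hearts of bounded t-structures coincide, and therefore $\mathcal P(0,1]=\mathcal C$.

The sheaves $S_0,S_1$ are simple in this heart. So they are semistable, and their phase is $1$. If some $L_n$ were not semistable, its last HN factor would be a proper quotient of $L_n$ of phase less than $1$. But a proper quotient of $L_n$ is torsion, and semistable torsion sheaves have phase $1$. Hence (ii) holds. ∎

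## 4. Proof of Theorem A

**Lemma 4.**

(a) *If $\sigma_j\to\sigma$ and every $\sigma_j$ is collinear, then $\sigma_j$ and $\sigma$ have the same semistable objects for all large $j$.*

(b) *A stability condition satisfying (i) or (ii) of Proposition 3 has the support property.*

*Proof.* (a) By continuity of the central charge, $\sigma$ is collinear. For every $E\ne0$, the number $\phi^+(E)-\phi^-(E)$ is therefore an integer, both for $\sigma_j$ and for $\sigma$. Once $d(\sigma_j,\sigma)<\frac12$, these two integers differ by less than $1$, so they are equal. An object is semistable exactly when this integer is zero.

(b) In case (i), rotate so that all phases are integers. Then $\mathcal P(0)=\mathcal P(-1,0]$ is a heart. It equals $\mathcal P(-\eta,\eta)$ for small $\eta>0$, so it has finite length by local finiteness. The classes $e_1,e_2,e_3$ of its simple objects form a basis of $K$, and $Z(e_i)>0$. A semistable object $E$ has class $\pm\sum a_ie_i$ with all $a_i\ge0$. Then $|Z(E)|=\sum a_iZ(e_i)$, which gives the required bound.

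In case (ii), the summands of a semistable object all have the same phase. So by (G3) it suffices to bound $\|[E]\|/|Z(E)|$ for torsion sheaves and for line bundles. For torsion sheaves, $|Z(T)|=t_0|Z(S_0)|+t_1|Z(S_1)|$, which gives a bound. For line bundles, $Z(L_n)\ne0$ and $Z(\delta)\ne0$, and by (1) the ratio tends to $\|\delta\|/|Z(\delta)|$ as $|n|\to\infty$. ∎

**Proof of Theorem A.** Let $I$ be the set of $\sigma$ for which $C_{0,\sigma\sigma}(\mathcal D)$ is infinite.

*The set $I$ is closed.* Let $\sigma_j\to\sigma$ with $\sigma_j\in I$. After passing to a subsequence, all $\sigma_j$ satisfy the same alternative of Proposition 3. In case (i), $\sigma\in I$ by Lemma 4(a). In case (ii), all exceptional objects are $\sigma$-semistable by (S2). So all the curves $\langle L_{n-1},L_n\rangle$ are $\sigma$-stable, and again $\sigma\in I$.

*The set $I$ has empty interior.* By Proposition 3, the central charge of every point of $I$ lies in
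$$H=\bigl\{W\in\operatorname{Hom}(K,\mathbb C):\ \operatorname{Im}\bigl(W(S_0)\overline{W(S_1)}\bigr)=0\bigr\}.$$
The set $H$ has empty interior, because $[S_0],[S_1]$ are part of a basis of $K$. By Lemma 4(b) and (S3), every neighbourhood of a point of $I$ contains a stability condition whose central charge is not in $H$. That stability condition is not in $I$. ∎

## 5. Supplement: other genera and derived points

The sheaves $S_0,S_1$ do not form an exceptional pair. By (2), the morphisms between a line bundle and an $S_i$ have total dimension one. By (G1), two line bundles form an exceptional pair only if their indices differ by $1$ or $2$. So the only curves of nonzero genus are the categories $\langle L_n,L_{n+2}\rangle$, which have genus one.

The Koszul sequences $0\to L_{m-2}\to L_m^{\oplus2}\to L_{m+2}\to0$ of $x^2,y$ show that $\langle L_n,L_{n+2}\rangle$ contains every $L_m$ with $m\equiv n \pmod 2$. Up to shift it contains no other exceptional object, since its classes lie in $\mathbb Z[L_n]+\mathbb Z\delta$. Thus there are exactly two such curves, as found in [DK3]. In particular, Theorem A also holds when curves of all genera are counted together.

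Let $\mathfrak D_\sigma$ be the set of $\sigma$-semistable exceptional objects, up to isomorphism and shift, that lie in no $\sigma$-stable curve of positive genus.

**Theorem B** ([BD, Theorem 9]). *The set of $\sigma$ with $|\mathfrak D_\sigma|<\infty$ is open and dense in $\operatorname{Stab}(\mathcal D)$.*

*Proof.* It suffices to show that $\sigma$ is collinear whenever $\mathfrak D_\sigma$ is infinite. The locus of such $\sigma$ is then closed by Lemma 4(a), and it has empty interior by the argument in §4.

Suppose $\mathfrak D_\sigma$ is infinite. Then $N$ contains infinitely many, but not all, integers of some parity. After twisting by $L_1$ if necessary, we may assume this parity is even. Let $N_0$ be the set of even elements of $N$. Apply Lemma 2(b) in a direction in which $N_0$ is unbounded.

Fix an even $j\notin N$. By (G3), the first and last HN factors of $L_j$ have summands $A$ and $B$, each a shift of a line bundle or of a torsion sheaf, such that
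$$\operatorname{Hom}(A,L_j)\ne0,\qquad \operatorname{Hom}(L_j,B)\ne0,\qquad \phi(A)>\phi(B).$$
In particular $\operatorname{Hom}(A,B)=0$. By (G1) and (2), the possibilities are as follows.

- $A$ is $L_p$ with $p\le j$, or $L_p[-1]$, or $T[-1]$ with $T$ torsion. In the last case, (2) gives $\phi(A)\le\phi_n$ for all $n\in N_0$.
- $B$ is $L_q$ with $q\ge j$, or $L_q[1]$, or a torsion sheaf. In the last case, (2) gives $\phi(B)\ge\phi_n$ for all $n\in N_0$.

In all cases $0\le\phi(B)<\phi(A)\le1$, which excludes $L_p[-1]$ and $L_q[1]$. The inequality $\phi(B)<\phi(A)$ also shows that $A$ and $B$ are not both line bundles and do not both have rank zero. Two cases remain.

*Case 1: $A=T[-1]$ and $B=L_q$.* Here $\phi_q<\phi(A)\le\phi_n$ for all $n\in N_0$. So $q$ is odd and smaller than every element of $N_0$, and the chosen direction is $+\infty$. Lemma 2(a) for the pairs $q<n$, with $n\to+\infty$ in $N_0$, gives $S_0\in\mathcal P[1,2]$.

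By (2), $\operatorname{Hom}(A,B)=0$ means $t_0=0$. So $Z(S_1)$ is a positive multiple of $Z(T)$, where $1<\phi(T)\le2$. Both $Z(S_i)$ thus have imaginary part $\le0$. Their sum is real, so both are real. This forces $\phi(A)=1$, and hence $\phi_n=1$ for $n\in N_0$.

*Case 2: $A=L_p$ and $B=T$.* Here $\phi_n\le\phi(T)<\phi_p$ for all $n\in N_0$. So $p$ is odd and larger than every element of $N_0$, and the chosen direction is $-\infty$. Lemma 2(a) for the pairs $n<p$, with $n\to-\infty$ in $N_0$, gives $S_1\in\mathcal P[0,1]$.

Now $\operatorname{Hom}(A,B)=0$ means $t_1=0$. So $Z(S_0)$ is a positive multiple of $Z(T)$, where $0\le\phi(T)<1$. As before, both $Z(S_i)$ are real. This forces $\phi(T)=0$, and hence $\phi_n=0$ for $n\in N_0$.

In both cases $Z$ is real on the basis $[L_n],[S_0],[S_1]$ of $K$, for any $n\in N_0$. So $\sigma$ is collinear. ∎
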